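\documentclass[12pt]{amsart}
\usepackage{amssymb,amsfonts,url}

\newcommand{\tpoint}[1]{\vspace{3mm}\par\refstepcounter{subsection}\noindent{\bf \thesubsection.} {\em #1. ---} }
\newcommand{\epoint}[1]{\vspace{3mm}\par\refstepcounter{subsection}\noindent{\bf \thesubsection.} {\em #1.} }
\newcommand{\bpf}{\noindent {\em Proof. }}
\newcommand{\epf}{\qed \vspace{+10pt}}
\newcommand{\oh}{\mathcal{O}}
\newcommand{\ch}{\mathcal{H}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\asn}{\operatorname{asn}}
\newcommand{\easn}{\operatorname{easn}}
\newcommand{\cd}{\operatorname{cd}}
\newcommand{\codim}{\operatorname{codim}}
\newcommand{\Spec}{\operatorname{Spec}}

\begin{document}
\pagestyle{plain}
\title{Affine stratifications and the principal ideal theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Roth and Vakil showed that every separated scheme of finite type over a field has an affine stratification of minimal length in which the closures of the strata form a chain, each of pure codimension one in the one before. We prove all parts of their theorem from two short lemmas. One is a minimality argument. The other applies Krull's principal ideal theorem to the reciprocal of a single function. No normalization or extension theorem is needed, and the equidimensionality hypothesis in one part of the theorem disappears. We also derive their vanishing theorems for quasicoherent, constructible, and $\ell$-adic sheaves by one induction.
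\end{abstract}
\maketitle
\tableofcontents

{\parskip=12pt

\section{Introduction}
\label{intro}

The {\em affine stratification number} $\asn X$, introduced by Roth and Vakil in \cite{rv}, measures how far a scheme $X$ is from being affine. Their theory rests on a structure theorem \cite[Theorem~3.1]{rv}, which says that $\asn X$ is always attained by a stratification resembling the cell decomposition of projective space. From it they deduce that $\asn X\leq\dim X$, and that $\asn X$ limits the degrees in which sheaves on $X$ can have cohomology. We give a simpler proof of the structure theorem (Theorem~\ref{main}). (As in \cite{rv}, schemes are separated and of finite type over a field, which is arbitrary unless we say otherwise.)

\epoint{Definition \cite[1.2]{rv}} \label{defasn}
A partition of $X$ into finitely many locally closed affine subschemes $Y_{k,i}$, with $k\geq 0$ an integer, is an {\em affine stratification} if, as sets,
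\begin{equation}\label{frontier}
\overline{Y}_{k,i}\setminus Y_{k,i}\ \subseteq\ \bigcup_{l>k,\,j}Y_{l,j}
\qquad\text{for all $k$ and $i$.}
\end{equation}
Its {\em length} is the greatest index $k$ of a nonempty piece, and $\asn X$ is the least length that occurs.

The original proof has three ingredients, and we replace each of them.
\begin{itemize}
\item In \cite[2.3--2.4]{rv}, the complement of a dense affine open set is shown to have pure codimension one by passing to the normalization and extending functions across codimension two. We instead exhibit a divisor in the complement, as the zero locus of $1/g$ for a suitable function $g$ (Lemma~\ref{krull}).
\item In \cite[3.2--3.5]{rv}, the stratification is rebuilt by induction on its length. We observe that a minimal chain of closed sets with affine differences already has the desired form (Lemma~\ref{minimal}).
\item In \cite[3.7--3.8]{rv}, the higher codimensions are computed once for equidimensional schemes, and again, by a longer induction, for stratifications indexed by codimension. We prove Lemma~\ref{krull} at every point of the complement, and without assuming density. In that form it can be summed along a chain, and both computations become cases of one inequality, \eqref{height}.
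\end{itemize}
The commutative algebra in the proof amounts to lying over, the principal ideal theorem, and the description of dimension by transcendence degree.

Section~\ref{basic} translates stratifications into chains of closed sets and proves the codimension estimate. Section~\ref{reorg} proves the structure theorem. Section~\ref{coh} treats the vanishing theorems, which need neither the structure theorem nor the estimate. No result of \cite{rv} is assumed anywhere.

\epoint{Acknowledgments and earlier work}
We know of no proof of the full structure theorem other than that of Roth and Vakil. The idea of moving an affine open set into an earlier stratum, used in Lemma~\ref{minimal}, is theirs \cite[Proposition~3.3]{rv}. Describing a stratification by a chain of closed sets is standard; see for example \cite[Proposition~1.4]{lo}. Purity of the complement of an affine open set is classical, and is known for locally Noetherian schemes (\cite[21.12.7]{ega}, \cite[Tag~0BCV]{stacks}). Adjoining the reciprocal of a non-integral element is an old device from valuation theory \cite[proof of Corollary~5.22]{am}, and it is also the starting point of the discussion of the algebraic Hartogs lemma in \cite{blog}. The sources of the argument in Section~\ref{coh} are given there.

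\section{Basic properties of affine filtrations}
\label{basic}

Locally closed subsets carry their reduced structure. Nothing is lost by this, since a Noetherian scheme is affine exactly when its reduction is \cite[Exercise~III.3.1]{h}. The empty set counts as affine.

For a point $x$ of a scheme $S$, write $\codim(x,S):=\dim\oh_{S,x}$. This is the greatest length of a chain of irreducible closed subsets of $S$ containing $x$. A locally closed subset has {\em pure codimension $r$} in $S$ if $\codim(\eta,S)=r$ for each of its generic points $\eta$. This agrees with the usage of \cite{rv} (see the proof of Proposition~3.8 there).

\epoint{Affine filtrations} \label{filt}
An {\em affine filtration} of $X$ of length $m$ is a chain of closed subsets
$$X=X_0\supseteq X_1\supseteq\cdots\supseteq X_{m+1}=\emptyset$$
whose {\em layers} $Z_k:=X_k\setminus X_{k+1}$ are affine. We call it {\em dense} if $\overline{Z}_k=X_k$ for every $k$.

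The layers of such a filtration form an affine stratification of length at most $m$. Conversely, an affine stratification $\{Y_{k,i}\}$ of length $m$ gives an affine filtration $X_k:=\bigcup_{l\geq k,\,i}Y_{l,i}$ of length $m$. (Reason: by \eqref{frontier}, $X_k$ is closed in $X$, and each $Y_{k,i}$ is closed in the layer $Z_k=\bigcup_iY_{k,i}$. So $Z_k$ is a finite disjoint union of closed affine subsets, and is affine.)

The complement of an affine open set need not be locally the zero set of one function. The next lemma says that it still satisfies the conclusion of the principal ideal theorem. We use the following textbook facts, for a domain $A$ finitely generated over a field.
\begin{itemize}
\item If $A\subseteq B$ is an integral extension, then $\Spec B\to\Spec A$ is surjective \cite[Theorem~5.10]{am}.
\item The dimension of $A$ is the transcendence degree of its fraction field, and $\dim A_\fp=\dim A-\dim A/\fp$ for every prime $\fp$ \cite[Theorem~I.1.8A]{h}.
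\item If $t\in A$ is a nonzero nonunit, then $\dim A/tA=\dim A-1$ (Krull's theorem \cite[Theorem~I.1.11A]{h}, with the preceding formula).
\end{itemize}

\tpoint{Lemma} \label{krull}
{\em Let $U$ be an affine open subset of a scheme $X$, and let $z$ be a point of $Z:=X\setminus U$. Then
$$\codim(z,X)\leq\codim(z,Z)+1,$$
with equality if $U$ is dense.}

\bpf
If $U$ is dense, any chain of irreducible closed subsets of $Z$ can be lengthened by a component of $X$. So only the inequality needs proof.

Intersecting everything with a component of $X$ that contains a longest chain through $z$, we may assume that $X$ is integral. We may also assume that $U\neq\emptyset$. Now replace $X$ by an affine neighborhood of $z$ avoiding the components of $Z$ that do not contain $z$. The set $U$ remains affine, by separatedness. Since every component of $Z$ now contains $z$, the claim becomes $\dim Z\geq\dim X-1$.

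Write $X=\Spec A$ and $U=\Spec B$, so that $A\subseteq B$ are subrings of the function field of $X$. As $U\to X$ is not surjective, some $g\in B$ is not integral over $A$. Put $t:=1/g$. Then $t$ is not a unit of $A[t]$, for a relation $g=a_0+a_1t+\cdots+a_rt^r$, multiplied by $g^r$, would make $g$ integral over $A$. By Krull's theorem,
$$D:=\Spec\big(A[t]/tA[t]\big)$$
has dimension $\dim A[t]-1=\dim X-1$. The map $A\to A[t]/tA[t]$ is surjective, so $D$ is a closed subscheme of $X$. Finally, $D$ misses $U$: if $\fp\in U$, then $g\in A_\fp$, so $t$ is a unit of $A_\fp[t]$. Thus $D\subseteq Z$.
\epf

\section{Reorganizing affine filtrations}
\label{reorg}

Here is the structure theorem. In \cite{rv}, the stratification of length $\asn X$ is shown to satisfy (d) under the extra hypothesis that $X$ is equidimensional. Otherwise the two statements are the same.

\tpoint{Theorem (Roth--Vakil \cite[Theorem~3.1]{rv})} \label{main}
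{\em Every nonempty scheme $X$ has an affine stratification $\{Z_0,\ldots,Z_m\}$, with $m=\asn X$, for which
\begin{itemize}
\item[(a)] $\overline{Z}_k=Z_k\cup\cdots\cup Z_m$ for all $k$;
\item[(b)] $Z_k$ is affine, and is open and dense in $\overline{Z}_k$, for all $k$;
\item[(c)] $\overline{Z}_k$ has pure codimension one in $\overline{Z}_{k-1}$ for all $k\geq1$;
\item[(d)] $\overline{Z}_l$ has pure codimension $l-k$ in $\overline{Z}_k$ whenever $k\leq l$.
\end{itemize}
Moreover,
\begin{itemize}
\item[(e)] if $\{Y_{k,i}\}$ is an affine stratification of any length $M$, and every $Y_{k,i}$ has pure codimension $k$ in $X$, then the unions $Z_k:=\bigcup_iY_{k,i}$ form an affine stratification satisfying (a)--(d), with $M$ in place of $m$.
\end{itemize}}

The proof, in Section~\ref{pfmain}, needs one more lemma.

\tpoint{Lemma} \label{minimal}
{\em If $X$ has an affine filtration of length $m$, then it has a dense one of length $m$.}

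\bpf
Since $X$ is Noetherian, there is an affine filtration $(X_0,\ldots,X_{m+1})$ that is minimal under termwise inclusion. Suppose that some $Z_k$ is not dense in $X_k$. Then $X_k$ has a nonempty affine open subset $V$ contained in $X_{k+1}$. Remove $V$ from $X_l$ for every $l>k$. These sets remain closed. The $k$th layer becomes $Z_k\sqcup V$, a disjoint union of two affine open subsets of $X_k$. Each later layer $Z_l$ is replaced by its closed subset $Z_l\setminus V$, and the earlier layers do not change. We have found a smaller affine filtration, a contradiction.
\epf

\epoint{Proof of Theorem~\ref{main}} \label{pfmain}
Consider any affine filtration of $X$. Let $k\leq l$, and let $\eta$ be a generic point of $X_l$, so that $\codim(\eta,X_l)=0$. Applying Lemma~\ref{krull} at $\eta$ to the open sets $Z_j\subseteq X_j$ for $k\leq j<l$, and adding, we get
\begin{equation}\label{height}
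\codim(\eta,X_k)\leq l-k,\quad\text{with equality if the filtration is dense.}
\end{equation}
Hence the layers of a dense affine filtration satisfy (c) and (d). They satisfy (a) and (b) by definition. By Section~\ref{filt} and Lemma~\ref{minimal}, there is a dense affine filtration of length $\asn X$, which proves the first assertion.

For (e), it suffices to show that the filtration associated to $\{Y_{k,i}\}$ is dense. A generic point $\eta$ of $X_k$ lies in some $Y_{l,i}$ with $l\geq k$. The hypothesis on $Y_{l,i}$ gives $\codim(\eta,X)\geq l$, while \eqref{height}, applied to $X_k\subseteq X_0$, gives $\codim(\eta,X)\leq k$. So $l=k$, and $\eta\in Z_k$.
\epf

For equidimensional $X$, Roth and Vakil also consider the least $e$ such that $X$ has a finite stratification by affine strata of codimension at most $e$, and call it $\easn X$. Here ``stratification'' has its usual meaning: the boundary of a stratum is a union of strata.

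\tpoint{Corollary \cite[3.6, 3.7]{rv}}
{\em We have $\asn X\leq\dim X$. If $X$ is equidimensional, then $\easn X=\asn X$.}

\bpf
In Theorem~\ref{main}, $Z_k$ has pure codimension $k$ in $X$, and $Z_m\neq\emptyset$ since $m=\asn X$. This gives $\asn X\leq\dim X$ and, with (a), $\easn X\leq\asn X$. Conversely, the boundary of a stratum has smaller dimension than the stratum. So a stratification computing $\easn X$ satisfies \eqref{frontier} when its strata are indexed by codimension, and $\asn X\leq\easn X$.
\epf

\section{Cohomological consequences of bounded affine stratification number}
\label{coh}

We finish with the vanishing theorems of \cite[4.12, 4.18, 4.19]{rv}. The method of this section is not new. It is the excision argument of \cite{rv}, written with a mapping cone in place of local cohomology, and for quasicoherent sheaves it is essentially the argument of \cite[Tag~0F2R]{stacks}. We arrange it so that it covers both kinds of sheaves at once and applies to any affine filtration.

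\epoint{Two kinds of sheaves} \label{sheaves}
We work in one of the following settings, and attach a number $w(\cF)$ to each sheaf $\cF$, with $w(0)=-\infty$.
\begin{itemize}
\item[(Q)] Sheaves are quasicoherent, and $w(\cF)=0$ for all $\cF\neq0$.
\item[(E)] The base field is separably closed, sheaves are torsion sheaves in the \'etale topology, and $w(\cF)$ is the largest dimension of $\overline{\{x\}}$ among points $x$ with $\cF_{\bar x}\neq0$.
\end{itemize}
In both settings, $w$ does not increase on passing to a subsheaf, a quotient, or the restriction to an open set. Also, for every affine morphism $f$,
\begin{equation}\label{affine}
w(R^qf_*\cF)\leq w(\cF)-q\qquad\text{for all $q\geq0$.}
\end{equation}
In (Q) this is Serre's vanishing theorem \cite[III.3.5, III.8.1]{h}, and in (E) it is Artin's \cite[Th\'eor\`eme~3.1]{artin}.

\tpoint{Proposition} \label{vanish}
{\em In either setting, if $X$ has an affine filtration of length $m$, then $H^n(X,\cF)=0$ for all $n>w(\cF)+m$.}

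\bpf
We use induction on $m$. For $m=0$, apply \eqref{affine} to the map from $X$ to the spectrum of the base field.

Let $m>0$. Since $X_1$ has an affine filtration of length $m-1$, the conclusion holds with $m-1$ in place of $m$ for sheaves on $X$ supported on $X_1$. (In (E), such a sheaf is pushed forward from $X_1$. In (Q), it is the directed union of its coherent subsheaves, each pushed forward from a closed subscheme with underlying set $X_1$, and cohomology commutes with directed unions \cite[III.2.9]{h}.)

The open immersion $j:Z_0\hookrightarrow X$ is affine, by separatedness. Let $C$ be the cone of $\cF\to Rj_*j^*\cF$. Its cohomology sheaves are supported on $X_1$ and vanish in degrees below $-1$. The sheaf $\ch^{-1}(C)$ is a subsheaf of $\cF$, and $\ch^q(C)$ is a quotient of $R^qj_*j^*\cF$ for $q\geq0$. So $w(\ch^q(C))\leq w(\cF)-q$ for all $q$, by \eqref{affine}. Therefore $H^p(X,\ch^q(C))=0$ whenever $p+q>w(\cF)+m-1$. For $n>w(\cF)+m$, the hypercohomology spectral sequence now shows that the first term of the exact sequence
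$$H^{n-1}(X,C)\longrightarrow H^n(X,\cF)\longrightarrow H^n(Z_0,j^*\cF)$$
vanishes. The last term vanishes by the case $m=0$.
\epf

\tpoint{Corollary} \label{bounds}
{\em
\begin{itemize}
\item[(a)] Quasicoherent sheaves on $X$ have no cohomology above degree $\asn X$; that is, $\cd X\leq\asn X$.
\item[(b)] Over a separably closed field, torsion, constructible, and $\ell$-adic sheaves on $X$ have no \'etale cohomology above degree $\dim X+\asn X$.
\end{itemize}}

\bpf
Take $m=\asn X$ in Proposition~\ref{vanish}. Constructible sheaves have finite stalks, so are torsion. The cohomology of an $\ell$-adic sheaf is an inverse limit of cohomology groups of torsion sheaves in the same degree.
\epf

\epoint{Remark}
The hypothesis on the field in (b) is left implicit in \cite{rv}, but it cannot be omitted: $\Spec\mathbb{R}$ is affine of dimension zero, and has nonzero cohomology with $\mathbb{Z}/2$ coefficients in every degree. Over an arbitrary field, (b) holds for the cohomology of the base change of $X$ to a separable closure, since affine filtrations are preserved by base change.

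}

\begin{thebibliography}{EGA}

\bibitem[A]{artin} M. Artin, {\em Th\'eor\`eme de finitude pour un morphisme propre; dimension cohomologique des sch\'emas alg\'ebriques affines}, Expos\'e XIV in SGA~4, Tome~3, Lecture Notes in Math. {\bf 305}, Springer, 1973.

\bibitem[AM]{am} M. F. Atiyah and I. G. Macdonald, {\em Introduction to Commutative Algebra}, Addison-Wesley, 1969.

\bibitem[EGA]{ega} A. Grothendieck and J. Dieudonn\'e, {\em \'El\'ements de g\'eom\'etrie alg\'ebrique IV, quatri\`eme partie}, Publ. Math. IH\'ES {\bf 32} (1967).

\bibitem[H]{h} R. Hartshorne, {\em Algebraic Geometry}, Graduate Texts in Math. {\bf 52}, Springer, 1977.

\bibitem[L]{lo} E. Looijenga, {\em Cohomological amplitude for constructible sheaves on moduli spaces of curves}, arXiv:1203.4548.

\bibitem[M]{blog} {\em The Algebraic Hartog's Lemma}, Math 632 course blog, University of Michigan, February 9, 2024, \url{https://sites.lsa.umich.edu/math632/2024/02/09/the-algebraic-hartogs-lemma/}.

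\bibitem[RV]{rv} M. Roth and R. Vakil, {\em The affine stratification number and the moduli space of curves}, in Algebraic Structures and Moduli Spaces, CRM Proc. Lecture Notes {\bf 38}, Amer. Math. Soc., 2004; arXiv:math/0406384. Numbering refers to the arXiv version.

\bibitem[St]{stacks} The Stacks Project Authors, {\em The Stacks Project}, \url{https://stacks.math.columbia.edu}.

\end{thebibliography}
\end{document}
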